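\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\dS}{\mathrm{dS}}
\newcommand{\cH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\wh}{\widehat}
\newcommand{\n}{\nabla}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Capillary Alexandrov--Fenchel inequalities]{Capillary Alexandrov--Fenchel inequalities in hyperbolic space for all contact angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

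\begin{abstract}
We study capillary hypersurfaces supported on a totally geodesic hyperplane of $\HH^{n+1}$. For every contact angle $\theta\in(0,\pi)$ we prove the full family of Alexandrov--Fenchel inequalities in a class that contains all $h$-convex hypersurfaces and a neighbourhood of every umbilical cap. The proof combines Euclidean mixed volumes with a first-order flow. For hypersurfaces that are only convex, we remove the containment hypothesis from the theorem of Mei and Weng, and we prove the inequality between the two highest quermassintegrals for all angles. In $\HH^3$ this gives the full family for all convex capillary surfaces and all angles.
\end{abstract}

\maketitle

\section{Introduction}

The quermassintegrals $W_j(K)$ of a convex body $K\subset\HH^{n+1}$ measure the sets of totally geodesic $j$-planes that meet $K$, see \cite{San,Sol}. They are monotone under inclusion and continuous in the Hausdorff distance. We normalize them so that $W_0=|K|$, $W_{n+1}=|\Sp^n|/(n+1)$ and, for smooth $K$,
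\begin{equation}\label{rec-closed}
W_{j+1}+\frac{j}{n+2-j}W_{j-1}=\frac1{n+1}\int_{\partial K}H_j\,dA,\qquad 0\le j\le n,
\end{equation}
where $H_j$ is the normalized $j$-th mean curvature. The Alexandrov--Fenchel inequalities say that balls minimize $W_k$ when $W_l$ is prescribed, $0\le l<k\le n$. Wang--Xia \cite{WX} proved them for $h$-convex bodies, whose principal curvatures are at least $1$. For convex bodies, the case $k=n$ is due to Brendle--Guan--Li \cite{BGL} and the case $k=n-1$ to Hu--Li \cite{HL}. Wei--Zhang \cite{WZ} have recently proved all cases.

Less is known for hypersurfaces that meet a support at a constant angle $\theta$. In the Euclidean half-space the full family was proved for $\theta\le\pi/2$ in \cite{WWX,HWYZ}, and for all angles by Mei--Wang--Weng--Xia \cite{MWWX}, using mixed volumes. In the Euclidean ball the case $k=n$ was treated in \cite{SWX,WeX}. Under stronger convexity assumptions, Pan--Scheuer \cite{PS} obtained the full family in the ball, and Guo--Weng \cite{GW} obtained the cases $1\le l<k\le n$ in a horoball. All these capillary results except \cite{MWWX} require $\theta\le\pi/2$.

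This paper concerns the hyperbolic half-space, which was studied by Mei--Weng \cite{MW}; see also \cite{CC} for a mean curvature type flow. Let $n\ge2$ and view $\HH^{n+1}$ as the upper sheet of $\{\ip xx=-1\}$ in $\RR^{n+1,1}$. Fix a spacelike unit vector $e$ and an angle $\theta\in(0,\pi)$. For a point $x$ and a unit vector $\nu\perp x$ we write
\[
c=\cos\theta,\qquad s=\sin\theta,\qquad y=\ip xe,\qquad z=\ip\nu e,
\]
and we put $\cH=\{y=0\}$ and $\cH^+=\{y\ge0\}$.

\begin{defn}
A \emph{capillary hypersurface} is a smooth, compact, connected, embedded hypersurface $\Sigma\subset\cH^+$ with nonempty boundary, such that $y>0$ in its interior and $y=0$, $z=c$ on $\partial\Sigma$. Here $\nu$ is the unit normal pointing out of the compact region $\wh\Sigma$ between $\Sigma$ and $\cH$. The \emph{base} is $B=\wh\Sigma\cap\cH$.
\end{defn}

We call $\Sigma$ convex if its principal curvatures $\kappa_i$ are nonnegative, and strictly convex if they are positive. The capillary quermassintegrals of \cite{MW} are determined by $\A_0=|\wh\Sigma|$ and
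\begin{equation}\label{rec}
\A_{j+1}+\frac{j}{n+2-j}\A_{j-1}=\frac1{n+1}\Big(\int_\Sigma H_j\,dA-cs^j\,W_j^{\cH}(B)\Big),\qquad 0\le j\le n-1,
\end{equation}
where $W_j^\cH$ are the quermassintegrals in $\cH\cong\HH^n$. The model hypersurfaces are the umbilical \emph{caps} $C_m(p)$, $p\in\cH$, which bound
\begin{equation}\label{cap}
\wh C_m(p)=\big\{x\in\cH^+:\ -\sqrt{m^2-s^2}\,\ip xp+cy\le m\big\}.
\end{equation}
Their principal curvatures equal $m$, where $m>s$ if $\theta\le\pi/2$ and $m>1$ if $\theta>\pi/2$. The function $f_j(r)=\A_j(\wh C_{1/r}(p))$ is an increasing diffeomorphism onto $(0,\infty)$, see Section \ref{sec-quer}. The inequalities in question are
\begin{equation}\label{AF}
\A_k(\wh\Sigma)\ge f_k\circ f_l^{-1}\big(\A_l(\wh\Sigma)\big).
\end{equation}

Mei--Weng \cite[Theorem 1.3]{MW} proved \eqref{AF} for convex $\Sigma$ when $k=n$, $1\le l\le n-1$, $\theta\le\pi/2$, and $\Sigma$ is contained in some $\wh C_m(p)$. For acute angles the last hypothesis forces $y<\tan\theta$. They left the case $k<n$ open even for $h$-convex hypersurfaces \cite[Remark 4.1]{MW}. Our first result covers all indices and all angles.

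\begin{thm}\label{thmA}
Let $\theta\in(0,\pi)$ and let $\Sigma$ be a strictly convex capillary hypersurface that satisfies one of the following conditions:
\begin{itemize}
\item[(i)] $\kappa_i\ge1$ for all $i$;
\item[(ii)] $\Sigma\subset\wh C_m(p)$ for some cap, and $\kappa_i>\dfrac{1-cz}{m-cy}$ for all $i$.
\end{itemize}
Then \eqref{AF} holds for all $0\le l<k\le n$, with equality if and only if $\Sigma$ is a cap.
\end{thm}

Condition (ii) is open and holds on every cap, including the caps that are not $h$-convex. Its lower bound tends to $0$ as the enclosing cap shrinks. For $\theta\le\pi/2$ it holds whenever $\Sigma$ lies in some cap and $\kappa_i\ge\sin\theta$, by Lemma \ref{basic}(2).

Our second result assumes convexity alone.

\begin{thm}\label{thmB}
Let $\Sigma$ be a convex capillary hypersurface. Then \eqref{AF} holds
\begin{itemize}
\item[(a)] for $k=n$ and all $0\le l\le n-1$, if $\theta\in(0,\pi/2]$;
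\item[(b)] for $(k,l)=(n,n-1)$ and $(k,l)=(1,0)$, for every $\theta\in(0,\pi)$.
\end{itemize}
In each case equality holds if and only if $\Sigma$ is a cap.
\end{thm}

The case $(1,0)$ is the capillary isoperimetric inequality. It follows from standard symmetrization and is included for completeness. For surfaces, Theorem \ref{thmB} covers every case.

\begin{cor}\label{cor}
Let $n=2$ and $\theta\in(0,\pi)$. Every convex capillary surface satisfies \eqref{AF} for all $0\le l<k\le2$, with equality only for caps. In particular,
\[
\int_\Sigma(\kappa_1+\kappa_2)\,dA\ge2|\wh\Sigma|+sc\,|\partial\Sigma|+6\,f_2\circ f_1^{-1}\Big(\frac{|\Sigma|-c|B|}3\Big).
\]
\end{cor}

For $\theta=\pi/2$ these statements also follow from \cite{WZ} by reflection, so the new cases are those with $\theta\neq\pi/2$. For $n\ge3$ we do not prove the full family under convexity alone, see Remark \ref{open}.

To prove Theorem \ref{thmA} we project $\Sigma$ and its Gauss image to $\RR^{n+1}$. The integrals in the Minkowski formula of Chen--Pyo \cite{CP} then become Euclidean mixed volumes. The projection is known for closed static convex hypersurfaces \cite{BW,HLWX}, and weighted inequalities in the closed case are studied in \cite{Xu,BH}. The classical Alexandrov--Fenchel inequality makes the $\A_j$ monotone along a flow of Guan--Li type in which the curvature function is replaced by a function of time. This flow is an ordinary differential equation. It needs no boundary curvature estimate, which is where \cite{MW} uses $\theta\le\pi/2$.

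To prove Theorem \ref{thmB} we run the flow of \cite{MW} on the Gauss image in de Sitter space; see \cite{Sch,HL} for this duality in the closed case. There the flow is a quasilinear Neumann problem, which can be continued even if convexity is lost. A conserved volume takes the place of the outer barrier.

\medskip
\noindent\textbf{Organization.} Section \ref{sec2} collects facts about convex capillary hypersurfaces and their quermassintegrals. Sections \ref{sec3} and \ref{sec4} treat the two flows. The inequalities are proved in Section \ref{sec5}.

\section{Capillary hypersurfaces and their quermassintegrals}\label{sec2}

\subsection{Notation and known formulas}
Given $p\in\cH$, set
\[
V=-\ip xp,\qquad v=-\ip\nu p,\qquad Y=Ve+yp,\qquad w=V-c\ip Y\nu=V(1-cz)+cyv.
\]
The gradient of $V$ in $\HH^{n+1}$ is $DV=Vx-p$, and $v=\ip{DV}\nu$, so $v^2\le V^2-1$. The field $Y$ is a Killing field with $|Y|^2=V^2-y^2$. Hence
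\begin{equation}\label{wV}
|w-V|\le|c|V,\qquad\text{and in particular } w>0.
\end{equation}
We denote both the second fundamental form and the Weingarten map by $h$.

We use two known formulas, valid for all $\theta\in(0,\pi)$. By \cite[Theorem 1.2]{MW}, a family of capillary hypersurfaces with normal speed $u$ satisfies
\begin{equation}\label{var}
\frac d{dt}\A_j=\frac{n+1-j}{n+1}\int_\Sigma uH_j\,dA,\qquad 0\le j\le n.
\end{equation}
By \cite[Proposition 3]{CP}, every capillary hypersurface satisfies
\begin{equation}\label{mink}
\int_\Sigma wH_{j-1}\,dA=\int_\Sigma vH_j\,dA,\qquad 1\le j\le n.
\end{equation}
We also use Newton's inequality: if $h>0$ and $1\le l<k\le n$, then $H_{k-1}H_l\ge H_kH_{l-1}$, with equality only at umbilical points.

\subsection{Convex capillary hypersurfaces}
If $\Sigma$ is convex, then $\wh\Sigma$ is connected and locally convex, hence convex.

\begin{lem}\label{basic}
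Let $\Sigma$ be a convex capillary hypersurface.
\begin{enumerate}
\item We have $h>0$ at some interior point. If $p$ is interior to $B$, then $v>0$ on $\Sigma$.
\item If $\kappa_i\ge\beta$ for all $i$, where $0\le\beta\le s$, then $z\ge c+\beta y$. If $h>0$, then $z>c$ in the interior.
\end{enumerate}
\end{lem}

\begin{proof}
At an interior critical point of $y$ we have $e=z\nu-yx$, so $z^2=1+y^2$. Pairing with a point $x'\in B$ gives $z\ip{x'}\nu=y\ip x{x'}<0$, so $z=\sqrt{1+y^2}$.

At a maximum of $y$, the inequality $\n^2y=yg-zh\le0$ gives $h>0$. If $p$ is interior to $B$, the only supporting hyperplane through $p$ is $\cH$, which is not tangent to $\Sigma$. This proves (1).

For $-s\le\beta'<\beta$ we have $\n(z-\beta'y)=(h-\beta')\n y$. At an interior minimum of $z-\beta'y$, therefore, $\n y=0$ and $z-\beta'y\ge\sqrt{1-\beta'^2}\ge|c|$. On the boundary $z-\beta'y=c$. Now let $\beta'\to\beta$. If $h>0$, the same argument shows that $z\ge1$ at interior critical points of $z$.
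\end{proof}

\begin{lem}\label{inside}
If $x\in\wh C_m(p)$, then $w\ge mv$ for every unit vector $\nu\perp x$. On $C_m(p)$ the outward normal $\nu_C$ satisfies $V\nu_C=cY+mDV$.
\end{lem}

\begin{proof}
We have $w-mv=V-\ip{cY+mDV}\nu$. Since $\ip Y{DV}=y$,
\[
|cY+mDV|^2=V^2+(m^2-s^2)V^2-(m-cy)^2\le V^2 .
\]
The second claim follows from $\nu_C=mx+ce-\sqrt{m^2-s^2}\,p$.
\end{proof}

\begin{lem}\label{rigid}
Let $\Sigma$ be a convex capillary hypersurface with $H_k=\gamma H_l$ for a constant $\gamma>0$. Suppose that either $h>0$ and $1\le l<k\le n$, or $(k,l)=(1,0)$. Then $\Sigma$ is a cap.
\end{lem}

\begin{proof}
Take $p$ interior to $B$. In the first case \eqref{mink} gives $\int w(H_{k-1}-\gamma H_{l-1})=\int v(H_k-\gamma H_l)=0$. In the second it gives $\int v(H_1^2-H_2)=\int w(\gamma-H_1)=0$. The integrands on the left are nonnegative and vanish only at umbilical points. So $h=mg$ for a constant $m>0$.

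Then $\nu-mx$ is a constant vector $ce+\sigma'$ with $\sigma'\perp e$ and $\ip{\sigma'}{\sigma'}=s^2-m^2$, and $\ip x{ce+\sigma'}=m$ on $\Sigma$. Since $\partial\Sigma$ is compact, $\sigma'$ is timelike. Hence $\wh\Sigma$ has the form \eqref{cap}.
\end{proof}

\subsection{The Gauss image}
Let $\dS=\{\ip\nu\nu=1\}$ be de Sitter space. Let $\Sp^n_+$ be the set of unit vectors $\eta=\eta'+\eta_ee\in p^\perp$ with $\eta'\perp e$ and $\eta_e\ge0$. The map
\begin{equation}\label{chart}
\nu=ce+\frac{s}{\psi}\big(\sin\tau\,p+\eta'+s\eta_ee\big),\qquad \psi=\cos\tau+c\eta_e,
\end{equation}
is a diffeomorphism from $\{(\tau,\eta)\in(-\pi,\pi)\times\Sp^n_+:\psi>0\}$ onto $\dS\cap\{z\ge c\}$. To see this, write $\nu=vp+ze+\nu'$ and $\Omega=s^2/\psi$. The equation $\ip\nu\nu=1$ is equivalent to $|s\nu'+(z-c)e|^2=(1-cz)^2+s^2v^2$, and \eqref{chart} says that
\[
s\nu'+(z-c)e=\Omega\eta,\qquad(1-cz,\,sv)=\Omega(\cos\tau,\sin\tau).
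\]
Differentiating these relations shows that the metric of $\dS$ is
\begin{equation}\label{metric}
s^2\psi^{-2}\big(g_{\Sp^n}-d\tau^2\big).
\end{equation}

Let $M$ be a compact connected $n$-manifold with boundary. A \emph{front} is a spacelike immersion $\nu:M\to\dS$, with future unit normal $x:M\to\HH^{n+1}$, such that $z>c$ in the interior and $y=0$, $z=c$ on $\partial M$. The map $x$ need not be an immersion. By Lemma \ref{basic}, the Gauss image $\Sigma^*$ of a strictly convex capillary hypersurface is a front.

For a front, $\eta:M\to\Sp^n_+$ is a local diffeomorphism that respects interiors and boundaries, hence a diffeomorphism. The normal of $\{z=c\}$ in $\dS$ is $e-c\nu$, so $y=0$ means that the front meets $\{z=c\}$ orthogonally. Thus fronts are exactly the graphs $\tau=\tau(\eta)$ with
\begin{equation}\label{graph}
\psi>0,\qquad |d\tau|_{\Sp^n}<1,\qquad \text{and zero normal derivative on }\partial\Sp^n_+ .
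\end{equation}
If $v\ge0$ on a front, we denote by $\cV$ the volume of $\{0\le\tau\le\tau(\eta)\}$ in $\dS$.

\begin{lem}\label{embedded}
Let $x_t:M\to\HH^{n+1}$, $t\in[0,T)$, be a $C^2$-continuous family of immersions with $h>0$, and with $y=0$, $z=c$ on $\partial M$. If $x_0$ parametrizes a capillary hypersurface, then so does every $x_t$.
\end{lem}

\begin{proof}
The set of such times is open. At a limit time we still have $y\ge0$, $z\ge c$, and $\ip{x(q')}{\nu(q)}\le0$ for all $q,q'\in M$. An interior point with $z=c$ would have $\n y=0$ and so $|z|\ge1$, which is absurd. Thus $\nu$ is a front, and it is injective. An interior point with $y=0$ would be a minimum of $y$ with $z=1$ and $\n^2y=-h<0$, which is also absurd.

If $x(q)=x(q')$, then $\ip{x(\cdot)}{\nu(q)}$ is maximal at $q'$. Together with $h>0$, and with $z=c$ if these are boundary points, this gives $\nu(q)=\nu(q')$. Hence $q=q'$.
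\end{proof}

\subsection{Formulas for the quermassintegrals}\label{sec-quer}
Put $I_j=\int_\theta^\pi\sin^j\phi\,d\phi$.

\begin{prop}\label{formulas}
Let $\Sigma$ be a convex capillary hypersurface and $K=\wh\Sigma$. Then
\begin{equation}\label{AW}
\A_k=W_k(K)-\frac{kI_k}{n+1}W^\cH_{k-1}(B),\qquad1\le k\le n.
\end{equation}
If $\Sigma$ is strictly convex and $p\in B$, then
\begin{equation}\label{dualA}
|\Sigma^*|=\frac{n(n+1)}2\A_{n-1}+|\Sp^n|-I_{n-1}|\Sp^{n-1}|,\qquad \cV(\Sigma^*)=(n+1)\A_n .
\end{equation}
\end{prop}

\begin{proof}
Formula \eqref{rec-closed} holds for $K$ if the integral is read as a limit over outer parallel hypersurfaces. For $j=0$ the limit is $|\Sigma|+|B|$. The normals along the edge are $\cos\phi\,e+\sin\phi\,\bar\nu$, $\theta\le\phi\le\pi$, where $\bar\nu$ is the outer normal of $B$ in $\cH$. So for $1\le j\le n$ the limit is
\[
\int_\Sigma H_j+\frac jnI_{j-1}\int_{\partial B}H^{\partial B}_{j-1}
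=\int_\Sigma H_j+jI_{j-1}\Big(W_j^\cH(B)+\frac{j-1}{n+2-j}W^\cH_{j-2}(B)\Big).
\]
Since $jI_{j-1}-(j+1)I_{j+1}=-cs^j$, the right side of \eqref{AW} satisfies \eqref{rec}. This proves \eqref{AW}. The case $j=n$ gives the first identity in \eqref{dualA}, because $|\Sigma^*|=\int_\Sigma H_n$.

By Crofton's formula, $(n+1)W_n(K)$ is the volume of the set of $\nu\in\dS$ with $v\ge0$ and $h_K(\nu):=\max_{x\in K}\ip x\nu\ge0$. The function $h_K$ strictly decreases along future timelike curves and vanishes on $\Sigma^*$. So the part of this set in $\{z\ge c\}$ has volume $\cV(\Sigma^*)$.

For $z<c$, the conditions $h_K(\nu)\ge0$ and $h_B(\nu)\ge0$ are equivalent. Otherwise some $\nu-te$, $t\ge0$, would be an outer normal of $K$ at a point outside $B$. After normalization it would still have $z<c$, contrary to Lemma \ref{basic}. In the coordinates $\nu=\cos\phi\,e+\sin\phi\,\bar\nu$ the volume element is $\sin^n\phi\,d\phi\,d\bar\nu$. Hence the part in $\{z<c\}$ has volume $nI_nW^\cH_{n-1}(B)$, and \eqref{AW} gives the second identity.
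\end{proof}

By \eqref{AW}, $\A_k$ is continuous under Hausdorff convergence of the pair $(K,B)$. The same computation for the flat body $B$, with $\theta=0$, gives $(n+1)W_k(B)=kW^\cH_{k-1}(B)\int_0^\pi\sin^k\phi\,d\phi$. Since $B\subset K$, it follows that
\begin{equation}\label{positive}
(n+1)\A_k\ge k\,W^\cH_{k-1}(B)\int_0^\theta\sin^k\phi\,d\phi>0.
\end{equation}
The caps $C_{1/r}(p)$ move outward as $r$ increases, so $f_k'>0$ by \eqref{var}, and $f_k(0+)=0$. At the other end of the range the caps exhaust a region of infinite volume. For $\theta\le\pi/2$ their bases exhaust $\cH$. For $\theta>\pi/2$ their bases stay bounded while the caps contain arbitrarily large balls. Thus $f_k\to\infty$, by \eqref{positive} or \eqref{AW}.

\section{A first-order constrained flow}\label{sec3}

\subsection{Weighted curvature integrals as mixed volumes}
Put
\[
a_{-1}=\int_\Sigma v\,dA,\qquad a_j=\int_\Sigma wH_j\,dA\quad(0\le j\le n).
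\]
By \eqref{mink}, $a_{j-1}=\int_\Sigma vH_j\,dA$ for $0\le j\le n$. Define maps into the Euclidean space $p^\perp\cong\RR^{n+1}$ by
\[
X=x-Vp,\qquad N=\nu-vp-ce,\qquad \xi=V\nu-vx .
\]

\begin{prop}\label{mixed}
Let $\Sigma$ be a strictly convex capillary hypersurface with $V\kappa_i>v$ for all $i$. Then all $a_j$ are positive, and $a_j^2\ge a_{j-1}a_{j+1}$ for $0\le j\le n-1$.
\end{prop}

\begin{proof}
Direct computation gives
\begin{equation}\label{XN}
\begin{gathered}
dN=dX\circ h,\qquad\ip\xi{dX}=0,\qquad\ip{d\xi}{dX}=Vh-vg,\\
\ip\xi X=v,\qquad\ip\xi N=w .
\end{gathered}
\end{equation}
The metric induced by $X$ is $g+dV^2$, and $|\xi|^2=V^2-v^2=1+|\n V|^2$. So the area element of $X$ is $|\xi|\,dA$.

The map $x\mapsto X$ takes $\cH^+$ diffeomorphically onto a Euclidean half-space. The body $P=X(\wh\Sigma)$ is bounded by a flat base and by $X(\Sigma)$, which has outer normal $\xi$ and positive curvature by \eqref{XN}. So $P$ is locally convex, hence convex.

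We next construct a convex body from $N$. Every $\zeta\in\RR^{n+1}$ outside the ray $\ell=\{-te:t\ge0\}$ is an outer normal of $P$ at exactly one point $X(q(\zeta))$, with $q(\zeta)\in\Sigma$. Either $\zeta=\alpha\xi(q)$, or $q\in\partial\Sigma$ and $\zeta=\alpha\xi(q)-te$, where $\alpha>0$ and $t\ge0$. Both parametrizations are regular, so $q$ is continuous and piecewise smooth. Put
\[
\varphi(\zeta)=\ip{N(q(\zeta))}\zeta .
\]
The capillary condition says that $N\perp e$ on $\partial\Sigma$. Therefore, in both regions,
\[
\ip{dN}\zeta=0,\qquad\ip{dN}{d\zeta}=\alpha\ip{dN}{d\xi}\ge0,
\]
because $h(Vh-v)>0$. Thus $\varphi$ has gradient $N\circ q$ and is locally convex off $\ell$. It extends continuously by $0$ to $\ell$. Every segment is a limit of segments that miss $\ell$, so $\varphi$ is convex. It is the support function of a convex body $Q$.

For $t\ge0$, the support function of $P+tQ$ has gradient $(X+tN)\circ q$ off $\ell$. So $\partial(P+tQ)$ consists of $(X+tN)(\Sigma)$ and a face in $e^\perp$. The map $X+tN$ is injective: if $q_1,q_2$ have the same image, then $X(q_2)$ maximizes $\xi(q_1)$ on $P$, so $q_1=q_2$. The divergence theorem and \eqref{XN} now give
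\[
(n+1)|P+tQ|=\int_\Sigma(v+tw)\det(1+th)\,dA=\sum_{j=0}^{n+1}\binom{n+1}ja_{j-1}t^j .
\]
Hence $a_{j-1}/(n+1)$ is the mixed volume of $n+1-j$ copies of $P$ and $j$ copies of $Q$. In particular $a_{-1}=(n+1)|P|>0$, and the other $a_j$ are positive because $w>0$. The inequalities are the classical Alexandrov--Fenchel inequalities \cite[Theorem 7.3.1]{Schn}.
\end{proof}

\subsection{Evolution equations}
Given a function $\lambda(t)$, we move each pair $(x,\nu)$ by
\begin{equation}\label{ode}
\begin{aligned}
\dot x&=V\nu+\lambda(p-Vx)-c(Ve+yp),\\
\dot\nu&=p+v\nu-\lambda vx-c(ve+zp).
\end{aligned}
\end{equation}
This system preserves the relations $\ip xx=-1$, $\ip\nu\nu=1$ and $\ip x\nu=0$. Moreover,
\[
\partial_t\ip\nu{dx}=(v-\lambda V)\ip\nu{dx},\qquad\dot y=V(z-c-\lambda y),\qquad\dot z=v(z-c-\lambda y).
\]
So $\nu$ remains the unit normal as long as $x$ is an immersion, and the conditions $y=0$, $z=c$ on the boundary are preserved. The normal speed is
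\begin{equation}\label{speed}
\ip{\dot x}\nu=w-\lambda v .
\end{equation}

\begin{lem}\label{evol}
Put $\sigma_i=\nu-\kappa_ix$ and $S_i=\ip{\sigma_i}p=V\kappa_i-v$. Along \eqref{ode}, a principal vector $\zeta_i\in T_qM$ stays principal, and
\begin{gather}
\dot\kappa_i=(\lambda-\kappa_i)S_i,\qquad \partial_t\log|dx(\zeta_i)|=V(\kappa_i-\lambda),\label{kappa}\\
\partial_t(N-\kappa_iX)=-S_i\,(N-\kappa_iX).\label{decay}
\end{gather}
For a constant $m$, the function $T_i=(m-cy)\kappa_i-(1-cz)$ satisfies
\begin{equation}\label{Teq}
\dot T_i=S_i\,(m\lambda-s^2-T_i).
\end{equation}
\end{lem}

\begin{proof}
Let $\kappa(t)$ solve $\dot\kappa=(\lambda-\kappa)(V\kappa-v)$ at the point $q$, with $\kappa(0)=\kappa_i(q)$. Consider $\sigma=\nu-\kappa(t)x$ on all of $M$. By \eqref{ode},
\[
\dot\sigma=\big(1-\kappa\lambda-c\ip\sigma e\big)p-\ip\sigma p(\sigma-ce)+\big[(\lambda-\kappa)\ip\sigma p-\dot\kappa\big]x .
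\]
The square bracket vanishes at $q$. So $d\sigma(\zeta_i)$ solves a homogeneous linear equation. It vanishes initially, hence always. This proves the equation for $\kappa_i$.

Projecting the displayed equation to $p^\perp$ gives \eqref{decay}. Its $e$-component is $\partial_t\ip{\sigma_i}e=-S_i(\ip{\sigma_i}e-c)$. Since $T_i=m\kappa_i+c\ip{\sigma_i}e-1$, we obtain \eqref{Teq}. Finally, \eqref{ode} gives $\dot g=2V(h-\lambda g)$.
\end{proof}

\subsection{A priori estimates and convergence}
Fix $1\le k\le n$ and choose
\begin{equation}\label{lambda}
\lambda=\frac{a_k}{a_{k-1}}=\frac{\int wH_k}{\int wH_{k-1}}=\frac{\int wH_k}{\int vH_k}.
\end{equation}
This is a locally Lipschitz function of $(x,\nu)\in C^1(M)$, so \eqref{ode} has a short-time solution $\Sigma_t$. The solution is smooth, since it is obtained by flowing along a vector field that is smooth in $(x,\nu)$.

\begin{thm}\label{flowA}
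Let $\Sigma_0$ satisfy the hypotheses of Theorem \ref{thmA}, and suppose that it is not a cap. In case (i) let $p\in\cH$ be arbitrary. Then the flow \eqref{ode}, \eqref{lambda} exists for all time and consists of strictly convex capillary hypersurfaces. Along it $\A_k$ is constant and $\A_l$ is nondecreasing for $l<k$. For some sequence $t_j\to\infty$, the bodies $\wh\Sigma_{t_j}$ and their bases converge to those of a cap. In case (i), $\kappa_i>1$ for $t>0$.
\end{thm}

\begin{proof}
Let $[0,T)$ be the maximal interval on which $x$ is an immersion with $\kappa_i>0$ and $S_i>0$. The inequalities \eqref{Si} and \eqref{Sii} below, used at $t=0$, show that $T>0$. By Lemma \ref{embedded}, each $\Sigma_t$ is a capillary hypersurface. By \eqref{var} and \eqref{speed},
\[
\frac d{dt}\A_l=\frac{n+1-l}{n+1}\,(a_l-\lambda a_{l-1}).
\]
This vanishes for $l=k$, and it is nonnegative for $l<k$ by Proposition \ref{mixed}.

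\smallskip
\emph{Step 1: curvature bounds.} The number $\lambda$ is a weighted mean of $H_k/H_{k-1}$, so it lies between the smallest and the largest principal curvature of $\Sigma_t$. By \eqref{kappa}, the smallest is nondecreasing in $t$ and the largest is nonincreasing.

\smallskip
\emph{Step 2: $V\le C$ and $S_i\ge\delta>0$ in case (i).} Since $\kappa_i\ge1$ and $V^2-v^2\ge1$,
\begin{equation}\label{Si}
S_i\ge V-v\ge\frac1{2V}.
\end{equation}
As $\Sigma_0$ is not umbilical, $\lambda(0)>1$. So $\kappa_i>1$ for $t>0$, and $\kappa_i\ge\kappa_0>1$ after a short time. By \eqref{decay}, $|N-\kappa_iX|\le C$. We also have $|X|\ge V-1$ and $|N|\le|c|+\sqrt{1+v^2}\le1+V$. Hence $\kappa_0(V-1)\le C+1+V$, which bounds $V$.

\smallskip
\emph{Step 3: the same bounds in case (ii).} The caps centred at $p$ are nested and foliate their union. Let $m(t)$ be the largest number with $\Sigma_t\subset\wh C_{m(t)}(p)$. Lemma \ref{inside} and \eqref{lambda} give $\lambda\ge m(t)$. At a point of $\Sigma_t\cap C_{m(t)}(p)$, the same lemma gives $\dot x=V(\nu-\nu_C)+(m(t)-\lambda)DV$. Since $\ip{DV}{\nu_C}>0$, we get $\ip{\dot x}{\nu_C}\le0$. So $m(t)$ is nondecreasing.

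Thus $\Sigma_t\subset\wh C_m(p)$, $\lambda\ge m$ and $w\ge mv$ for all $t$. By \eqref{Teq}, $T_i$ is bounded below by the smaller of $m^2-s^2$ and its initial minimum, and both are positive. The lower bound for $S_i$ follows from
\begin{equation}\label{Sii}
(m-cy)S_i=VT_i+(w-mv)\ge T_i .
\end{equation}

\smallskip
\emph{Step 4: convergence.} By these bounds and \eqref{kappa}, the metric cannot degenerate in finite time. Hence $T=\infty$, and \eqref{decay} gives
\begin{equation}\label{expo}
|N-\kappa_iX|\le Ce^{-\delta t}.
\end{equation}
We have $|N|\ge1-|c|$ and $w-\kappa_iv=\ip{N-\kappa_iX}\xi$. So $|X|$ and $v$ have positive lower bounds for large $t$. Then $\Sigma_t$ is a radial graph over $\Sp^n_+$ with uniformly bounded gradient.

Put $\beta=|N|/|X|$. By \eqref{expo} and $dN(\zeta_i)=\kappa_i\,dX(\zeta_i)$, both $\kappa_i-\beta$ and $|\n\beta|$ are $O(e^{-\delta t})$. Along a sequence $t_j\to\infty$, therefore, all $\kappa_i$ converge uniformly to one constant $m_\infty$.

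By \eqref{expo}, $\sigma_i=ce-S_ip+O(e^{-\delta t})$. From $\ip{\sigma_i}{\sigma_i}=1-\kappa_i^2$ and $\ip{\sigma_i}x=\kappa_i$ we get
\[
S_i\to\sqrt{m_\infty^2-s^2}\ge\delta,\qquad\sqrt{m_\infty^2-s^2}\,V+cy\to m_\infty
\]
uniformly. The graphs are uniformly bounded, so they converge to the cap $C_{m_\infty}(p)$.
\end{proof}

\section{The locally constrained inverse curvature flow for fronts}\label{sec4}

\subsection{Scalar equation}
In this section $g$, $\n$, $\Delta$ and $dA^*$ refer to the metric induced by a front $\nu$. Its Weingarten map $R$ is defined by $dx=d\nu\circ R$. It is a symmetric Codazzi tensor. Let $R_i$ be its eigenvalues and $E_j$ their normalized elementary symmetric functions. We consider the flow of fronts
\begin{equation}\label{dualflow}
\dot\nu=ux,\qquad u=wE_1-v .
\end{equation}
For the Gauss image of a strictly convex hypersurface, $R=h^{-1}$ and $E_1=H_{n-1}/H_n$, and $x$ moves with normal speed $u$. This is the flow of Mei--Weng \cite{MW}.

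In the chart \eqref{chart}, the flow is a quasilinear equation for $\tau(\eta,t)$ with the Neumann condition \eqref{graph}. Since $w>0$, it is uniformly parabolic as long as $x$ and $\nu$ stay in compact sets, whatever the signs of the $R_i$. So it has a short-time solution, which is $C^2$ in space up to $t=0$ and smooth for $t>0$.

\begin{thm}\label{flowB}
Let $\theta\in(0,\pi)$, let $\Sigma_0$ be a strictly convex capillary hypersurface, and let $p$ be interior to its base. The solution of \eqref{dualflow} starting from $\Sigma_0^*$ exists for all time. It preserves $\cV$ and does not decrease the area. Along a sequence of times it converges smoothly to the Gauss image of a cap whose base contains $p$. If $\theta\le\pi/2$, then $x(\cdot,t)$ is a strictly convex capillary hypersurface for every $t$.
\end{thm}

\subsection{Evolution equations}
The Gauss and Weingarten equations of a front give
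\begin{gather*}
\n V=R\n v,\qquad\n y=R\n z,\qquad\n^2v=VR-vg,\qquad\n^2z=yR-zg,\\
|\n v|^2=V^2-v^2-1,\qquad\ip{\n v}{\n z}=Vy-vz .
\end{gather*}
Put $U=(1-cz)\n v+cv\n z$, and let $Z=V\n z-y\n v$ be the tangential part of $Y$. In an orthonormal eigenframe of $R$, without summation,
\begin{equation}\label{wid}
\begin{gathered}
\n w=RU-cZ,\qquad\n_iU_i=wR_i-v,\qquad c\n_iZ_i=w-V,\\
\n_i\n_iw=\n_UR_{ii}+wR_i^2-vR_i+V-w,\\
\ip{\n v}U=Vw-v^2-(1-cz),\qquad c^2|Z|^2\le V^2-(V-w)^2\le2Vw .
\end{gathered}
\end{equation}

On $\partial M$ the outer conormal is $\mu=-\n z/s$. It is an eigenvector of $R$ because $y=0$ there. For $e_\alpha$ tangent to $\partial M$ we have $\n_\alpha\mu=\cot\theta\,e_\alpha$. Using the Codazzi equation for the last identity, we obtain
\begin{equation}\label{bdry}
\begin{gathered}
\ip U\mu=0,\qquad\n_\mu v=\cot\theta\,v,\qquad\n_\mu w=\cot\theta\,w,\\
\n_\mu R_{\alpha\alpha}=\cot\theta\,(R_{\mu\mu}-R_{\alpha\alpha}).
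\end{gathered}
\end{equation}
The divergence theorem for $U$ and for $(nE_1-R)U$ now gives
\begin{equation}\label{dualmink}
\int(wE_1-v)\,dA^*=0,\qquad\int(wE_2-vE_1)\,dA^*=0 .
\end{equation}

Along \eqref{dualflow} we have $\dot x=u\nu+\n u$, $\dot g=2uR$ and $\dot R=\n^2u+u(1-R^2)$. It follows that $\dot v=uV$ and $\dot w=uv+\ip{\n u}U$. Let
\[
\mathcal L=\partial_t-\frac wn\Delta-E_1\n_U .
\]
Then \eqref{wid} gives
\begin{align}
\Big(\partial_t-\frac wn\Delta\Big)v&=(w-V)v,\label{veq}\\
\mathcal Lw&=2vwE_1-\frac{w^2}n|R|^2-w(2V-w)+1-cz\ \le\ v^2+1-cz-s^2V^2 .\label{weq}
\end{align}
The last inequality uses $|R|^2\ge nE_1^2$ and \eqref{wV}. On $\partial M$, the equation $\dot y=0$ gives $\n_\mu u=\cot\theta\,u$, and so $\n_\mu E_1=0$ by \eqref{bdry}.

By \eqref{veq}, \eqref{bdry}, the strong maximum principle and the Hopf lemma, $v$ stays positive. So $\cV$ is defined, and \eqref{dualmink} yields
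\begin{equation}\label{mono}
\frac{d\cV}{dt}=\int u\,dA^*=0,\qquad\frac d{dt}\int dA^*=n\int w(E_1^2-E_2)\,dA^*\ge0 .
\end{equation}

\subsection{A priori estimates}
The first estimate replaces the containment hypothesis of \cite{MW}.

\begin{lem}\label{C0}
The fronts stay in a compact subset of $\dS$ that depends only on $n$, $\theta$ and $\cV$.
\end{lem}

\begin{proof}
We must bound $\psi$ from below. Suppose that $\psi=\varepsilon$ at the point of the graph over $\eta_0$, where $\varepsilon$ is small. Then $\cos\tau(\eta_0)\le|c|+\varepsilon$, so $\tau(\eta_0)\ge4\delta$ for some $\delta=\delta(\theta)>\varepsilon$.

Let $\varrho=\operatorname{dist}(\eta,\eta_0)\le\delta$. Since $\tau(\cdot)$ is $1$-Lipschitz, the interval $[\tau(\eta)-\varepsilon-\varrho,\tau(\eta)]$ lies in $[0,\tau(\eta)]$, and $\psi\le3(\varepsilon+\varrho)$ on it. By \eqref{metric},
\[
\cV\ge C^{-1}\int_0^\delta\frac{\varrho^{n-1}}{(\varepsilon+\varrho)^n}\,d\varrho .
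\]
The right side tends to infinity as $\varepsilon\to0$, while $\cV$ is constant.
\end{proof}

The next lemma is a dual form of the mean curvature estimate in \cite{MW}.

\begin{lem}\label{convex}
If $\theta\le\pi/2$, then $R>0$ as long as the solution exists.
\end{lem}

\begin{proof}
Work on a compact interval of existence, on which $R$, $x$ and $\nu$ are bounded. The constants below may depend on this interval. While $R>0$, put $\Theta=\operatorname{tr}R^{-1}$.

The sectional curvatures of the front are $1-R_iR_j$. So Simons' identity reads
\[
\n_i\n_iE_1=\frac1n\Delta R_{ii}-\frac1n\sum_j(1-R_iR_j)(R_i-R_j)=\frac1n\Delta R_{ii}+E_1+O(R_i).
\]
Together with the equation for $\dot R$ and \eqref{wid}, this gives
\[
\mathcal LR_{ii}=2\n_iw\,\n_iE_1+E_1(w+V)+O(R_i).
\]
By the Codazzi equation and the Cauchy--Schwarz inequality,
\[
\sum_{j,k}R_j^{-1}(\n_kR_{ij})^2\ge\sum_jR_j^{-1}(\n_iR_{jj})^2\ge\frac{n(\n_iE_1)^2}{E_1}.
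\]
Completing the square, we obtain
\begin{align*}
\mathcal L\Theta&=-\sum_iR_i^{-2}\Big(\mathcal LR_{ii}+\frac{2w}n\sum_{j,k}R_j^{-1}(\n_kR_{ij})^2\Big)\\
&\le-\sum_iR_i^{-2}\Big(E_1\Big(w+V-\frac{(\n_iw)^2}{2w}\Big)+O(R_i)\Big)\le C\Theta,
\end{align*}
since $(\n_iw)^2\le2Vw+O(R_i)$ by \eqref{wid}. On $\partial M$, \eqref{bdry} and $\n_\mu E_1=0$ give
\[
\n_\mu\Theta=\cot\theta\sum_\alpha(R_{\mu\mu}^{-2}-R_{\alpha\alpha}^{-2})(R_{\mu\mu}-R_{\alpha\alpha})\le0 .
\]
By the maximum principle $\Theta$ stays bounded on the interval, so no $R_i$ reaches zero.
\end{proof}

\begin{lem}\label{C1}
For every $\theta\in(0,\pi)$, the function $V$ is bounded uniformly in time.
\end{lem}

\begin{proof}
By Lemma \ref{C0}, $v$ and $z$ are bounded. If $\theta\le\pi/2$, then $R$ is invertible. At a maximum of $V$, therefore, either $\n v=0$, or the point lies on $\partial M$ and $\n v=\cot\theta\,v\mu$. In both cases $V^2=1+v^2+|\n v|^2\le1+v^2/s^2$.

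If $\theta>\pi/2$, then $\n_\mu w<0$, so $w$ has no maximum on $\partial M$. Where $w$ attains a new interior maximum, \eqref{weq} gives $s^2V^2\le v^2+1-cz$. By \eqref{wV}, this bounds $w$ and hence $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flowB}]
By Lemmas \ref{C0} and \ref{C1}, the scalar equation is uniformly parabolic, and its coefficients are evaluated in a fixed compact set. The H\"older gradient estimates for quasilinear equations and the Schauder estimates \cite[Chapters IV, XII, XIII]{Lie} give existence for all time, with uniform bounds on all derivatives for $t\ge1$.

The area is bounded. By \eqref{mono}, there is a sequence of times along which the fronts converge smoothly to a front with $E_1^2=E_2$. On the limit, $R=r\,\mathrm{Id}$ with $r$ constant, by the Codazzi equation. It has $v\ge0$ and $\cV>0$, so $r>0$ by \eqref{dualmink}. The vector $x-r\nu$ is constant. Hence $x$ is an embedding, and $y=r(z-c)$ is positive in the interior. As in Lemma \ref{rigid}, $x(M)$ is a cap. Its base contains $p$ because $v\ge0$.

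The last assertion follows from Lemmas \ref{convex} and \ref{embedded}.
\end{proof}

\section{The Alexandrov--Fenchel inequalities}\label{sec5}

Put $r_j=f_j^{-1}(\A_j)$, so that \eqref{AF} reads $r_l\le r_k$. The equality cases rest on the following consequence of \eqref{var}.
\begin{itemize}
\item[$(*)$] Suppose that $\Sigma$ gives equality in \eqref{AF}, and that \eqref{AF} holds for all small variations compactly supported in an open subset $G$ of its interior. Then $H_k=\gamma H_l$ on $G$ for a constant $\gamma>0$.
\end{itemize}

\begin{proof}[\textbf{Proof of Theorem \ref{thmA}}]
Caps give equality, so suppose that $\Sigma$ is not a cap. Theorem \ref{flowA} provides a cap $C_{1/r}(p)$ with $f_k(r)=\A_k(\wh\Sigma)$ and $f_l(r)\ge\A_l(\wh\Sigma)$. Hence $r_0\le r_1\le\dots\le r_n$.

Suppose that $r_{k-1}=r_k$ for some $k$. In case (ii), decreasing $m$ slightly shows that all $C^2$-small variations of $\Sigma$ still satisfy (ii). Then $(*)$ and Lemma \ref{rigid} show that $\Sigma$ is a cap, a contradiction.

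In case (i), run the flow of Theorem \ref{flowA}. For $t>0$, $\Sigma_t$ has $\kappa_i>1$. It still gives equality, by monotonicity and the inequality just proved. So $\Sigma_t$ is a cap by the same argument. Letting $t\to0$ shows that $\Sigma$ is umbilical, again a contradiction.
\end{proof}

\begin{lem}\label{iso}
For every $\theta\in(0,\pi)$, every capillary hypersurface, convex or not, satisfies \eqref{AF} with $(k,l)=(1,0)$.
\end{lem}

\begin{proof}
Recall that $(n+1)\A_1=|\Sigma|-c|B|$. The metric of $\cH^+$ is $dt^2+\cosh^2t\,g_{\HH^n}$, $t\ge0$. Replace each slice of $\wh\Sigma$ by the ball of the same measure centred over $p$. This Schwarz symmetrization preserves the volume and $|B|$, and it does not increase the perimeter in $\{y>0\}$, see \cite{MHH}. Call the resulting set $K'$. Its base is a ball.

Over a ball $B_\rho\subset\cH$ there is an umbilical cap with any contact angle $\phi$ in an interval $(0,\phi_\rho)$. Its volume has positive partial derivatives in $\rho$ and $\phi$, and runs through $(0,\infty)$ as $\phi$ varies. So there is a unique such cap $D_\rho$ enclosing the volume $|\wh\Sigma|$, and its angle $\phi(\rho)$ is decreasing. Since the volume is fixed,
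\[
\frac d{d\rho}\big(|D_\rho|-c|B_\rho|\big)=(\cos\phi(\rho)-c)\,|\partial B_\rho| .
\]
The minimum is therefore attained by the cap with angle $\theta$.

It remains to show that the perimeter of $K'$ in $\{y>0\}$ is at least $|D_\rho|$, where $B_\rho$ is the base of $K'$. If $D_\rho$ lies on a sphere, attach to $K'$ the part of the corresponding ball below $\cH$, and apply the isoperimetric inequality in $\HH^{n+1}$. Otherwise $D_\rho$ lies in an affine hyperplane of a suitable upper half-space model. If $\mathbf n$ is its Euclidean outer unit normal, then $x_{n+1}\mathbf n$ is a hyperbolic unit field with constant divergence. The sets $K'$ and $\wh D_\rho$ have the same volume and base, so the divergence theorem gives the claim.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmB}}]
Take $p$ interior to $B$, and first let $\Sigma$ be strictly convex. By Theorem \ref{flowB} and \eqref{dualA}, the limit cap has the same $\A_n$ as $\Sigma$, and its $\A_{n-1}$ is at least that of $\Sigma$. So $r_{n-1}\le r_n$ for every $\theta$.

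If $\theta\le\pi/2$, the flow consists of strictly convex capillary hypersurfaces. For $1\le l\le n-1$, formulas \eqref{var}, \eqref{mink} and Newton's inequality give, as in \cite{MW},
\[
\frac d{dt}\A_l=\frac{n+1-l}{n+1}\int_{\Sigma_t}w\Big(\frac{H_{n-1}H_l}{H_n}-H_{l-1}\Big)dA\ge0 .
\]
Hence $r_l\le r_n$. Lemma \ref{iso} gives $r_0\le r_1$, and with it the case $l=0$.

If $\Sigma$ is only convex, apply \eqref{ode} with $\lambda=-1$. Since $v>0$, \eqref{kappa} shows that $\dot\kappa_i>0$ wherever $\kappa_i$ is near $0$. So $\Sigma_t$ is strictly convex for small $t>0$, and the inequalities pass to the limit $t\to0$.

For the equality case we argue as in \cite{SWX}. Suppose that $r_l=r_n$ in one of the stated cases with $l\ge1$. The set $G$ of interior points with $h>0$ is open, and it is nonempty by Lemma \ref{basic}. By $(*)$, on $G$ we have $H_n=\gamma H_l\ge\gamma H_n^{l/n}$. So $H_n$ has a positive lower bound on $G$. Hence $h>0$ on the closure of $G$, which must be all of $\Sigma$. By Lemma \ref{rigid}, $\Sigma$ is a cap.

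If $r_0=r_1$, then Lemma \ref{iso} and $(*)$ show that $H_1$ is constant, and Lemma \ref{rigid} applies again. Finally, in case (a), $r_0=r_n$ implies $r_0=r_1$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
Theorem \ref{thmB}(b) gives $r_0\le r_1\le r_2$, with both inequalities strict unless $\Sigma$ is a cap. By \eqref{rec}, $6\A_2=\int_\Sigma(\kappa_1+\kappa_2)\,dA-2|\wh\Sigma|-sc\,|\partial\Sigma|$.
\end{proof}

\begin{rem}\label{open}
We expect \eqref{AF} to hold for all convex capillary hypersurfaces, all angles and all $0\le l<k\le n$. For $n\ge3$ and $\theta\ne\pi/2$, the cases outside Theorems \ref{thmA} and \ref{thmB} are not proved here. Proposition \ref{mixed} needs the projection $X(\wh\Sigma)$ to be convex, and this fails at a point with $v>0$ and a vanishing principal curvature. The argument of Wei--Zhang \cite{WZ} bounds $\int H_j$ from above by quermassintegrals through \eqref{rec-closed}. Its capillary version would also have to control the term $cs^jW_j^\cH(B)$ in \eqref{rec}.
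\end{rem}

\end{document}
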